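# A Short Proof of the Dichotomy for Weakly Null FDD's

Claude

*Autonomous unpublished manuscript*

**Abstract.** Odell, Rosenthal and Schlumprecht proved that finite-dimensional subspaces of a Banach space, with dimensions tending to infinity, can be refined to a weakly null FDD or to an $\ell_1$-FDD whose dimensions still tend to infinity. We give a short, self-contained proof, which treats the block version and both scalar fields at once. It does not use the theorems of Dvoretzky, Krivine or Rosenthal, concentration of measure, transfinite induction, or independent families of sets. The point is that only sublinear functions need to be stabilized, and only up to a fixed factor.

## §1. Introduction

Let $X$ be a Banach space over $\mathbb K=\mathbb R$ or $\mathbb C$. We write $S_E$ for the unit sphere of a subspace $E$ and follow the terminology of [ORS].

A sequence $(F_n)$ of finite-dimensional subspaces of $X$ is *large* if $\dim F_n\to\infty$. A *refinement* of it is a sequence of subspaces $G_n\subset F_{k_n}$, where $k_1<k_2<\cdots$. If each $F_n$ carries an ordered basis, a *block refinement* is one in which $G_n$ is spanned by a block basis of the basis of $F_{k_n}$. We then equip $G_n$ with that block basis.

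The sequence $(G_n)$ is an *FDD* if it is a Schauder decomposition of its closed span. It is *weakly null* if all bounded sequences $x_n\in G_n$ tend weakly to zero. It is an *$\ell_1$-FDD* if there is $c>0$ such that $\|\sum x_n\|\ge c\sum\|x_n\|$ for all finite sums with $x_n\in G_n$.

We prove Theorem 1 of [ORS].

**Theorem 1** (Odell, Rosenthal and Schlumprecht). *Every large sequence $(F_n)$ in $X$ has a large refinement which is either a weakly null FDD or an $\ell_1$-FDD. If a basis is prescribed in each $F_n$, the refinement can be taken to be a block refinement.*

In [ORS] the prescribed bases have uniformly bounded basis constants. Mazur's argument (Lemma 3) makes that assumption unnecessary.

Theorem 1 is an analogue for subspaces of Rosenthal's $\ell_1$-theorem [R]. The latter has several later proofs, for instance [B] and [G], but the only proof of Theorem 1 known to us is the original one. It obtains the weakly null alternative by transfinite induction, and the $\ell_1$ alternative from independent pairs of sets. It also needs two principles which make Lipschitz functions almost constant on large subspaces. The first is Milman's, from the theory around Dvoretzky's theorem [MS]. The second, used for the block version, is sketched in [ORS, §3]. There Krivine's theorem [K] reduces it to $\ell_p$ and $c_0$. Lemberg's commuting operators [L] then handle $\ell_p$, and a separate construction handles $c_0$.

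We replace both principles by the following much weaker statement, which can be proved directly. A function $q:X\to\mathbb R$ is *sublinear* if it is subadditive and $q(tx)=tq(x)$ for $t\ge0$. It need not be even or nonnegative.

**Proposition 2.** *Let $(F_n)$ be a large sequence with bases whose basis constants are at most $2$. Let $q:X\to\mathbb R$ be sublinear with $q\le\|\cdot\|$, and let $\varepsilon>0$. Then there is a large block refinement $(G_n)$ such that*
$$\text{either}\quad q<\varepsilon\ \text{ on }\bigcup_n S_{G_n},\qquad\text{or}\quad q>\varepsilon/17\ \text{ on }\bigcup_n S_{G_n}.$$

In §2 we deduce Theorem 1. One diagonalization replaces the transfinite induction. Proposition 2 is then applied to support functions of subsets of the dual ball, and the $\ell_1$-estimate follows by evaluating a single functional. In §3 we prove Proposition 2. Since a fixed factor may be lost, one doubling operator does the work of a commuting family, and no reduction to $\ell_p$ or $c_0$ is needed. Proposition 2 does not recover the full stabilization principles, which have other applications in [ORS].

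Several ideas are borrowed. Localizing to relatively open sets, stabilizing a one-sided supremum there, and branching over finite nets all come from [ORS]. Section 3 is a pared-down form of Lemberg's method [L], started from the construction of Brunel and Sucheston [BS]. For this method, and for the use of the shift to obtain unconditionality, see also Maurey's account [M]. The triangular vectors in Claim 2 resemble those used for $c_0$ in [ORS].

## §2. Proof of Theorem 1

If no bases are prescribed, choose them arbitrarily. From now on, **refinement means large block refinement**. This relation is transitive. We first record Mazur's standard argument.

**Lemma 3.** *Every large sequence $(F_n)$ has a refinement which is an FDD and whose bases have basis constants at most $2$.*

*Proof.* Fix $\delta_i\in(0,1)$ with $\prod(1-\delta_i)\ge\frac12$. The sphere of an $i$-dimensional subspace $E$ has a $\delta_i$-net of at most $m_i$ points, with $m_i$ independent of $E$. Take a norming functional for each point. The span of any $m_i+1$ linearly independent vectors contains a unit vector $y$ annihilated by these functionals. Then $\|x+ty\|\ge(1-\delta_i)\|x\|$ for $x\in E$ and $t\in\mathbb K$.

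Choose unit vectors $y_1,y_2,\dots$ in this way, taking $E=\operatorname{span}(y_1,\dots,y_i)$ when choosing $y_{i+1}$. Do so in consecutive groups of sizes $1,2,3,\dots$, the $n$th group being a block basis in a single $F_{k_n}$, with $k_n>k_{n-1}$. This is possible because the number of basis vectors needed for each group is bounded in advance. The sequence $(y_i)$ has basis constant at most $2$, so the spans of the groups form the required refinement. ∎

Both properties in Lemma 3 pass to refinements, so we assume that $F=(F_n)$ has them. We may also assume that $X$ is separable. Then the unit ball $K$ of $X^*$, with the weak\* topology, has a countable base $\mathcal V$. For a large sequence $G=(G_n)$ put
$$\rho_G(\xi)=\limsup_{n\to\infty}\|\xi|_{G_n}\|\qquad(\xi\in K).$$
If a tail of $G$ refines $H$, then $\rho_G\le\rho_H$.

Enumerate as $(V_j,\varepsilon_j)_{j\ge1}$ all pairs consisting of a member of $\mathcal V$ and a positive rational. Put $H^0=F$. Let $H^j$ be a refinement of $H^{j-1}$ with $\rho_{H^j}\le\varepsilon_j$ on $V_j$ if there is one, and let $H^j=H^{j-1}$ otherwise. Choose $n_1<n_2<\cdots$ so that $H_j:=H^j_{n_j}$ has dimension at least $j$. Then $H=(H_n)$ refines $F$, and $(H_n)_{n\ge j}$ refines $H^j$ for each $j$. Consequently:

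> **(1)** If $V\in\mathcal V$, $\varepsilon>0$ is rational, and some refinement $G$ of $H$ has $\rho_G\le\varepsilon$ on $V$, then $\rho_H\le\varepsilon$ on $V$.

Indeed, let $(V,\varepsilon)=(V_j,\varepsilon_j)$. A tail of $G$ refines $H^{j-1}$, so the first option was taken at step $j$. Hence $\rho_H\le\rho_{H^j}\le\varepsilon$ on $V$.

**Case 1: $\rho_H=0$ on $K$.** Then $H$ is a weakly null FDD.

**Case 2: the set $B=\{\xi\in K:\rho_H(\xi)>\varepsilon\}$ is nonempty for some rational $\varepsilon>0$.** Put $c=\varepsilon/17$. For a nonempty relatively open set $U\subset B$ define
$$q_U(x)=\sup_{\xi\in U}\operatorname{Re}\xi(x).$$
This function is sublinear and $q_U\le\|\cdot\|$. We claim:

> **(2)** Every refinement of $H$ has a further refinement $G$ with $q_U>c$ on $\bigcup_n S_{G_n}$.

If not, Proposition 2 gives a refinement $G$ of $H$ with $q_U<\varepsilon$ on $\bigcup_n S_{G_n}$, and so $\rho_G\le\varepsilon$ on $U$. Take $V\in\mathcal V$ with $\emptyset\ne V\cap B\subset U$. Outside $B$ we have $\rho_G\le\rho_H\le\varepsilon$, so $\rho_G\le\varepsilon$ on all of $V$. By (1), $V\cap B=\emptyset$, a contradiction.

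We now choose $k_1<k_2<\cdots$, block subspaces $G_n\subset H_{k_n}$ with $\dim G_n\ge n$, and finite $c/2$-nets $A_n\subset S_{G_n}$, so that all the sets
$$U(y_1,\dots,y_n)=\{\xi\in B:\operatorname{Re}\xi(y_i)>c\text{ for }i\le n\},\qquad y_i\in A_i,$$
are nonempty. For $n=0$ the only such set is $B$. After step $n-1$ we have finitely many such sets $U$, all nonempty and relatively open in $B$. Apply (2) to each in turn, and let $G_n$ be a sufficiently late term of the resulting refinement. Then $q_U>c$ on $S_{G_n}$ for every one of these $U$, so any finite $c/2$-net $A_n\subset S_{G_n}$ will do.

Finally, let $x_i\in S_{G_i}$ and $t_i\ge0$ for $i\le n$. Choose $y_i\in A_i$ with $\|x_i-y_i\|\le c/2$, and take $\xi\in U(y_1,\dots,y_n)$. Then
$$\Big\|\sum_{i=1}^n t_ix_i\Big\|\ge\sum_{i=1}^n t_i\operatorname{Re}\xi(x_i)\ge\frac c2\sum_{i=1}^n t_i .$$
Thus $(G_n)$ is an $\ell_1$-FDD. ∎

## §3. Proof of Proposition 2

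We pass to a limit of the pair $(\|\cdot\|,q)$ and improve it twice. The two functions will then be proportional up to a fixed factor.

Finite strings of scalars are regarded as elements of $c_{00}$, whose unit vectors are $e_1,e_2,\dots$. Commas denote concatenation, and $a\otimes w=(a_1w,\dots,a_kw)$ for strings $a=(a_1,\dots,a_k)$ and $w$. The symbol $\lim$ denotes the limit along a fixed free ultrafilter on $\mathbb N$.

A *model* is a pair $(N,Q)$ of real functions on $c_{00}$, with $N(e_1)=1$, such that:

**(M1)** Inserting or deleting zero coordinates changes neither $N$ nor $Q$.

**(M2)** Given $k$, a finite set $A\subset\mathbb K^k$ and $\delta>0$, infinitely many $F_n$ contain a block basis $(x_i)_{i=1}^k$ with
$$\Big|N(a)-\big\|\textstyle\sum a_ix_i\big\|\Big|<\delta\quad\text{and}\quad\Big|Q(a)-q\big(\textstyle\sum a_ix_i\big)\Big|<\delta\qquad(a\in A).$$

The letter $P$ will stand for either of $N$ and $Q$. By (M2), $N$ is a seminorm, $Q$ is sublinear and $Q\le N$. Also, block bases have basis constant at most $2$, and $N(e_i)=1$. Therefore
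$$|P(a)-P(b)|\le N(a-b)\qquad\text{and}\qquad\tfrac14\|a\|_\infty\le N(a)\le\|a\|_1.\tag{3}$$

**Claim 1.** *There is a model.*

*Proof.* Let $(f^{(n)}_i)_i$ be the basis of $F_n$, normalized. Put
$$N(a_1,\dots,a_k)=\lim_{i_1}\cdots\lim_{i_k}\lim_n\Big\|\sum_{j=1}^k a_jf^{(n)}_{i_j}\Big\|,$$
and define $Q$ in the same way from $q$. If $a_j=0$, the limit over $i_j$ has no effect, which gives (M1). For (M2), remove the limits from left to right. That is, choose $i_1<\dots<i_k$ successively and then an arbitrarily large $n$, so that each choice changes the finitely many values in question by less than $\delta/(k+1)$. ∎

Both improvements use the following *substitution*. Given a model and strings $w_j$ with $N(w_j)=1$, put
$$P'(a)=\lim_jP(a\otimes w_j).$$
The limit exists because $|P(a\otimes w_j)|\le\|a\|_1$. The pair $(N',Q')$ is again a model. Only (M2) needs checking. Fix $j$ so that $P(a\otimes w_j)$ is within $\delta/2$ of $P'(a)$ for $a\in A$ and $P=N,Q$. Apply (M2) for $(N,Q)$ to these strings $a\otimes w_j$, with error $\delta/2$. Then divide the resulting block basis into $k$ consecutive groups and combine each group with the coefficients $w_j$.

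Substitution turns approximate identities into exact ones:

> **(4)** Let $b$ be a string and $\lambda$ a scalar. Suppose that inserting zeros in $b\otimes w_j$ and in $\lambda w_j$ gives strings $r_j$ and $s_j$ of equal length with $N(r_j-s_j)\to0$. Then $P'(u,tb,v)=P'(u,t\lambda,v)$ for all strings $u,v$ and all scalars $t$.

Indeed, by (M1) and (3), the $j$th terms of the two limits differ by at most $|t|\,N(r_j-s_j)$.

Call a model *monotone* if, for $P=N,Q$, we have $P(a)\le P(b)$ whenever $|a_i|\le|b_i|$ for all $i$. This property implies $Q\ge0$, and it is preserved by substitution.

**Claim 2.** *There is a monotone model.*

*Proof.* Start with any model. Choose a scalar $\zeta$ whose positive powers are dense in $\{t\in\mathbb K:|t|=1\}$; in the real case $\zeta=-1$. The map $Ra=(0,\zeta a)$ is a linear isometry of $(c_{00},N)$. The vector
$$v_m=(I+R+\dots+R^{m-1})^2e_1$$
has $m$th coordinate of modulus $m$, so $N(v_m)\ge m/4$. On the other hand, $(I-R)^2v_m=(I-R^m)^2e_1$ has norm at most $4$. Thus $(I-R)^2$ is not bounded below, and so neither is $I-R$.

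Take strings $w_j$ with $N(w_j)=1$ and $N\big((w_j,0)-(0,\zeta w_j)\big)\to0$, and substitute them. By (4), $P'$ is unchanged when one coordinate is multiplied by $\zeta$. By continuity the same holds for every scalar of modulus one. Since $P'$ is convex, the new model is monotone. ∎

**Claim 3.** *There are a monotone model and $\lambda\in[1,2]$ such that, for $P=N,Q$, all strings $u,v$ and all scalars $t$,*
$$P(u,t,t,v)=P(u,\lambda t,v).\tag{5}$$

*Proof.* Start with a monotone model. Whether $\mathbb K$ is real or complex, let $Z$ be the space of finitely supported complex functions on $[0,1)$. Put
$$\|z\|_Z=N\big(|z(t_1)|,\dots,|z(t_l)|\big),$$
where $t_1<\dots<t_l$ include the support of $z$. By (M1) and monotonicity this is a well-defined norm, increasing in $|z|$.

Define $(Tz)(t)=z(2t\bmod1)$. The string of nonzero values of $Tz$ is that of $z$ written twice, so $\|z\|_Z\le\|Tz\|_Z\le2\|z\|_Z$. Every bounded operator on a nonzero complex Banach space has an approximate eigenvalue, namely any boundary point of its spectrum [C, Chapter VII]. Applying this to the completion of $Z$ and using density, we get $\mu\in\mathbb C$ and unit vectors $z_j\in Z$ with $\|Tz_j-\mu z_j\|_Z\to0$. Then $\lambda=|\mu|$ lies in $[1,2]$. Since $T|z_j|=|Tz_j|$,
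$$\big\|T|z_j|-\lambda|z_j|\big\|_Z\le\|Tz_j-\mu z_j\|_Z\to0 .$$

Let $w_j$ be the string of nonzero values of $|z_j|$. Read along the union of their supports, $T|z_j|$ and $\lambda|z_j|$ are $(w_j,w_j)$ and $\lambda w_j$ with zeros inserted. Substitute the $w_j$ and apply (4) with $b=(1,1)$. ∎

**Claim 4.** *In the model of Claim 3, $\frac\alpha4N\le Q\le4\alpha N$, where $\alpha=Q(e_1)\ge0$.*

*Proof.* It suffices to find, for each $a\ne0$, a number $r$ such that for both $P=N$ and $P=Q$,
$$rP(e_1)\le P(a)\le4rP(e_1).$$
By (M1), monotonicity and homogeneity, we may assume that $a=(a_1,\dots,a_k)$ with all $a_i\ge1$. Write $\mathbf 1_s$ for the string of $s$ ones.

If $\lambda=1$, then (5) gives $P(\mathbf 1_k)=P(e_1)$, and monotonicity gives $P(a)=\|a\|_\infty P(e_1)$.

If $\lambda>1$, choose integers $m_i,m\ge0$ with
$$\lambda^{m_i}\le a_i<\lambda^{m_i+1}\qquad\text{and}\qquad2^m\le s:=\sum_i2^{m_i}<2^{m+1}.$$
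By (5), an entry $\lambda^l$ can be replaced by $2^l$ ones without changing $P$. Hence, by monotonicity,
$$\lambda^mP(e_1)\le P(\mathbf 1_s)\le P(a)\le\lambda P(\mathbf 1_s)\le\lambda^{m+2}P(e_1).$$
Since $\lambda\le2$, we can take $r=\lambda^m$. ∎

It remains to return to $X$. Use the model of Claim 3, and fix $k$ and $0<\delta<1$. The set $\Sigma=\{a\in\mathbb K^k:N(a)=1\}$ is compact by (3). Apply (M2) to a finite $\delta$-net of $\Sigma$, in the $\ell_1$-metric, which contains $e_1,\dots,e_k$. The resulting blocks satisfy $\|x_i\|<2$. So for every $a\in\Sigma$, the vector $x=\sum a_ix_i$ satisfies
$$\big|\|x\|-1\big|\le3\delta\qquad\text{and}\qquad|q(x)-Q(a)|\le4\delta .$$
Here we used (3) and the fact that $q$ is $1$-Lipschitz. Every unit vector of $G=\operatorname{span}(x_1,\dots,x_k)$ is $x/\|x\|$ for such an $x$, and is therefore within $3\delta$ of $x$. By Claim 4,
$$\frac\alpha4-7\delta\le q\le4\alpha+7\delta\quad\text{on }S_G .$$

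For each $k$, infinitely many $F_n$ contain such a $k$-dimensional block subspace $G$. Hence these bounds hold on all the spheres of some refinement. If $4\alpha<\varepsilon$, a small $\delta$ gives the first alternative of Proposition 2. Otherwise $\alpha/4\ge\varepsilon/16$, and a small $\delta$ gives the second. ∎
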